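\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\wdg}{w.dg}
\DeclareMathOperator{\wdb}{w.db}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\ev}{ev}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathscr H}
\newcommand{\cO}{\mathscr O}
\newcommand{\cW}{\mathscr W}
\newcommand{\cA}{\mathscr A}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand{\lmod}{\mbox{-}\mathsf{mod}}
\newcommand{\rmod}{\mathsf{mod}\mbox{-}}
\newcommand{\bimod}{\mbox{-}\mathsf{mod}\mbox{-}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Ban}{\mathsf{Ban}}
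\newcommand{\CBDF}{\mathsf{CBDF}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\sC}{\mathsf C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Global dimension and bidimension]{Global dimension and bidimension\\
of Banach, Fr\'echet and DF-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the global dimension of a Banach algebra always equals its bidimension, and that
the same holds for the weak dimensions. This solves a problem of Helemskii. Both results are also
valid for Fr\'echet algebras and for complete barrelled DF-algebras. In particular, such an algebra
is Johnson amenable if and only if all its left modules are topologically flat.
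As an application, we extend Helemskii's global dimension theorem, according to which the value $1$
is forbidden, to all commutative Banach algebras. On the other hand, we show that it does not extend
to all semisimple ones, by constructing a simple unital amenable Banach algebra of global dimension $1$
with the approximation property.
\end{abstract}
\maketitle

\section{Introduction}

The homological complexity of a locally convex algebra $A$ can be measured in two ways.
Left modules lead to the global dimension $\dg A$ and to the weak global dimension $\wdg A$.
Bimodules, or, equivalently, Hochschild cohomology, lead to the bidimension $\db A$ and to the
weak bidimension $\wdb A$. One always has
\begin{equation}
\label{ineq}
\dg A\le\db A,\qquad \wdg A\le\wdb A.
\end{equation}
In pure algebra both inequalities can be strict, as the field $\CC(t)$ shows. Helemskii asked whether
this can happen for Banach or Fr\'echet algebras (see \cite[Section 8]{Pir_tori}).
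The lowest case of the question is already of interest. All left Banach modules
over an amenable Banach algebra are flat \cite[VII.2.29]{H2}, and one asks if this property
characterizes amenability.

Our main result is that both inequalities in \eqref{ineq} are equalities for every Banach algebra,
every Fr\'echet algebra, and every complete barrelled DF-algebra. The reason is that
every bimodule is a retract of a bimodule of operators between two left modules.
We then turn to another question of Helemskii, namely, whether the global dimension of a semisimple
Banach algebra can equal $1$ (see the surveys \cite{H_probl,H_hand}). We show that it can, even if the algebra is
simple, unital, separable, amenable, and has the approximation property. For commutative Banach algebras,
semisimple or not, we show that it cannot.

Amenable Banach algebras were defined by Johnson \cite{BEJ} in terms of derivations, and were
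characterized by Helemskii and Sheinberg \cite{HS} through the flatness of the bimodule $A_+$.
This criterion was carried over to Fr\'echet algebras by Pirkovskii \cite{Pir_weak}. Our starting point is the
paper \cite{PP} of Pirkovskii and Piszczek, who introduced topologically flat modules and obtained the criterion
for complete barrelled DF-algebras. The closest results on \eqref{ineq} known to us are
\cite[Theorems 7 and 8]{Pir_tori}, which treat nuclear Fr\'echet--Arens--Michael algebras under
finiteness assumptions. They do not apply to infinite-dimensional Banach algebras. For group algebras, amenability
is known to be detected by the one-sided modules $L^p(G)$, $1<p<\infty$ \cite{DDPR}.
As for the value $1$, Helemskii's global dimension theorem \cite{H_gdt} states that $\dg A\ge 2$ for each commutative
Banach algebra with infinite spectrum. The same estimate is known for several noncommutative classes
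(see, e.g., \cite{H_method,Sel}) and for certain radical convolution algebras \cite{GS}.

After fixing the notation in Section~\ref{sect:prelim}, we deal with the weak dimensions in
Section~\ref{sect:weak} (Theorem~\ref{thm:weak} and Corollary~\ref{cor:amen}). The construction used there is
finite-dimensional in nature. It was suggested by the spaces with few operators of Gluskin and Szarek
(see \cite{Szarek}) and by Pisier's idea \cite{Pisier} of adjoining vectors in order to decrease projective norms.
Section~\ref{sect:strong} contains the proof of $\dg A=\db A$ (Theorem~\ref{thm:strong}). Here we use a transfinite
diagonalization of the kind familiar from realization theorems for endomorphism rings \cite{DG} and from
nonseparable Banach spaces with few operators \cite{Kosz,SS}. No extra set-theoretic axioms are needed.
Commutative algebras are the subject of Section~\ref{sect:comm} (Theorem~\ref{thm:comm}), and the algebra of
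global dimension $1$ is built in Section~\ref{sect:example} (Theorem~\ref{thm:example}).

We refer to \cite{H2} for topological homology, to \cite{K} for locally convex spaces, and to \cite{Ryan}
for tensor products and the approximation property.

\section{Notation and Preliminaries}
\label{sect:prelim}

We mostly keep the notation of \cite{PP}. Throughout, $\sC$ is one of the categories $\Ban$, $\Fr$, $\CBDF$
of complex Banach spaces, Fr\'echet spaces, and complete barrelled DF-spaces. Each of them is stable under the completed
projective tensor product $\Ptens$ and under completed quotients $E\mapsto (E/N)^\sim$, and $\CBDF$ contains all countable
direct sums of Banach spaces \cite[\S\S 27.1, 29.5, 41.4]{K}. We write $L(X,Y)$ for the space of continuous linear maps,
$X'$ for the strong dual, and $\aco$ for the absolutely convex hull.

By $A\in\alg(\sC)$ we mean that $A$ is an algebra with jointly continuous multiplication whose underlying space is in $\sC$.
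Its unitization is $A_+$, and product maps are denoted by $\pi$.
The categories of left modules, right modules and bimodules which belong to $\sC$ and have jointly continuous actions are
$A\lmod(\sC)$, $\rmod A(\sC)$ and $A\bimod A(\sC)$. Their objects are regarded as unital $A_+$-modules.

The groups $\cH^n(A,Z)$ are computed from the Hochschild complex of jointly continuous $n$-linear maps $A^n\to Z$.
By using the bar resolution, one computes $\Ext^n_A(X,Y)$ from the Hochschild complex of those $n$-linear maps
$f\colon A^n\to L(X,Y)$ for which $f(a_1,\dots,a_n)x$ is jointly continuous in all $n+1$ variables.
Here $(a\cdot T)x=a\cdot Tx$ and $(T\cdot a)x=T(a\cdot x)$. The exponential law \cite[Corollary 3.7]{PP} gives
\begin{equation}
\label{extdual}
\Ext^n_A(X,W')\cong\cH^n\bigl(A,(X\Ptens W)'\bigr)\qquad (X\in A\lmod(\sC),\ W\in\rmod A(\sC)).
\end{equation}
The numbers $\dg A$, $\db A$, $\wdg A$, $\wdb A$ (relative to $\sC$) are the least $d\in\Z_+\cup\{\infty\}$ such that, respectively,
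\[
\Ext^n_A(X,Y)=0,\qquad \cH^n(A,Z)=0,\qquad \Ext^n_A(X,W')=0,\qquad \cH^n(A,Z')=0
\]
for all $n>d$, $X,Y\in A\lmod(\sC)$, $W\in\rmod A(\sC)$, $Z\in A\bimod A(\sC)$.
The first inequality in \eqref{ineq} holds because $(-)\Ptens_A X$ takes a projective bimodule resolution of $A_+$ to a
projective resolution of $X$. The second one follows from \eqref{extdual}.

A left module $X$ is {\em topologically flat} if $(-)\Ptens_A X$ takes admissible monomorphisms in $\rmod A(\sC)$
to topologically injective maps, and $A$ is {\em topologically amenable} if the bimodule $A_+$ is topologically flat
\cite[Section 3]{PP}. For $\Ban$ and $\Fr$ these are the usual flatness and amenability.
For the next result, see \cite[Chapter VII]{H2} if $\sC=\Ban$, and \cite[Theorems 3.12 and 3.18]{PP} otherwise.

\begin{theorem}
\label{thm:PP}
Let $A\in\alg(\sC)$. A module $X\in A\lmod(\sC)$ is topologically flat iff $\Ext^1_A(X,W')=0$ for all $W\in\rmod A(\sC)$.
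The algebra $A$ is topologically amenable iff $\cH^1(A,Z')=0$ for all $Z\in A\bimod A(\sC)$.
\end{theorem}

Two more classical results will be needed.

\begin{theorem}[Hajnal \cite{Hajnal}]
\label{thm:Hajnal}
Let $\theta$ be an infinite cardinal, and let $S$ be a set with $|S|>\theta^+$. Suppose that to each $p\in S$ there corresponds
a set $N(p)\subset S$ with $|N(p)|\le\theta$. Then there is $S'\subset S$ such that $|S'|=|S|$ and $p'\notin N(p)$
for all distinct $p,p'\in S'$.
\end{theorem}

\begin{theorem}[\.Zelazko \cite{Zel}]
\label{thm:Zel}
Let $B$ be a commutative unital Banach algebra, and let $\chi$ be a character in its Shilov boundary. Then there is a net $(z_\alpha)$
of norm one elements of $B$ such that $z_\alpha r\to 0$ for all $r\in\ker\chi$.
\end{theorem}

\section{Flatness and Weak Bidimension}
\label{sect:weak}

We begin with an algebraic lemma, which will be used again in Section~\ref{sect:example}.
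Let $B$ be a unital algebra. For $x,y\in B^n$ put $\la x,y\ra=\sum_i x(i)y(i)\in B$.
We consider $\CC^n$ as a subspace of $B^n$. Let $(e_l)$ be its standard basis, and let $(f_l)$ be the Fourier basis,
$f_l(i)=n^{-1/2}\zeta^{li}$, where $\zeta$ is a primitive $n$th root of unity.
For a finite set $F\subset B$ containing $1$, let
\[
D_F=12\,|F|^{1/2}\aco\{cc' : c,c'\in F\}.
\]

\begin{lemma}
\label{lemma:frames}
For each such $F$ and each $n\in\N$ there are $x_{c,j},y_{c,j}\in B^n$ $(c\in F,\ 1\le j\le 2n)$ with the following properties:
\begin{enumerate}[\upshape (i)]
\item $\frac12\sum_j x_{c,j}(i)\otimes y_{c,j}(i')=\delta_{ii'}(c\otimes 1-1\otimes c)$ in $B\otimes B$ for all $c,i,i'$;
\item all the elements $\la x_{c,j},y_{c',j'}\ra$, $\la x_{c,j},v\ra$, $\la v,y_{c,j}\ra$, where $v$ is one of the $e_l$ or $f_l$,
belong to $n^{-1/2}D_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F=\{c_1,\dots,c_d\}$. We use the quadratic phases familiar from the construction of mutually unbiased bases:
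\[
u_{a,l}(i)=n^{-1/2}\zeta^{ai^2+li}\qquad (0\le a\le 4d,\ 1\le l\le n).
\]
For a fixed $a$ they form an orthonormal basis, and $u_{0,l}=f_l$. For integers $\alpha\ne0$ and $\beta$ we have
\[
\Bigl|\sum_i\zeta^{\alpha i^2+\beta i}\Bigr|^2\le\sum_{h=1}^n\Bigl|\sum_i\zeta^{2\alpha hi}\Bigr|=n\gcd(2\alpha,n)\le 2|\alpha|n.
\]
Hence
\begin{equation}
\label{gauss}
|\la u_{a,l},\bar u_{a',l'}\ra|\le (8d/n)^{1/2}\qquad\text{whenever } (a,l)\ne(a',l').
\end{equation}
Let $j$ run over the pairs $(\nu,l)$, where $\nu\in\{0,1\}$. Given $c=c_r$, put $a=4r-3+2\nu$ and
\[
g=u_{a,l},\quad h=(-1)^\nu u_{a+1,l},\qquad x_{c,j}=g+hc,\quad y_{c,j}=\bar h-\bar gc.
\]
Summation over $l$ turns both $g(i)\bar g(i')$ and $h(i)\bar h(i')$ into $\delta_{ii'}$. It turns $g(i)\bar h(i')$ and
$h(i)\bar g(i')$ into $(-1)^\nu\delta_{ii'}\zeta^{\mp i^2}$, and these terms disappear after summation over $\nu$. This proves (i).
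If $g',h'$ correspond to $(c',j')$, then
\[
\la x_{c,j},y_{c',j'}\ra=\la g,\bar h'\ra 1-\la g,\bar g'\ra c'+\la h,\bar h'\ra c-\la h,\bar g'\ra cc'.
\]
For $(c,j)=(c',j')$ the two middle terms cancel. All the other coefficients are estimated by \eqref{gauss}, and $4\sqrt8<12$.
The rest of (ii) follows from $|u_{a,l}(i)|=n^{-1/2}$ and from \eqref{gauss}, since the Fourier basis is stable under conjugation.
\end{proof}

\begin{prop}
\label{prop:weak}
For each $A\in\alg(\sC)$ there is $X_A\in A\lmod(\sC)$ with the following property. For every $Z\in A\bimod A(\sC)$ there is
$W\in\rmod A(\sC)$ such that the locally convex bimodule $Z'$ is a retract of $(X_A\Ptens W)'$.
\end{prop}
\begin{proof}
Let $B=A_+$. With each pair $(F,n)$ as in Lemma~\ref{lemma:frames} we associate a {\em block} of indices. It consists of
the indices $i=1,\dots,n$ of the first kind and of the indices $(c,j)$ of the second kind. To each index $\omega$ of the block we
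attach $\xi_\omega,\eta_\omega\in B^n$ by
\[
\xi_i=\eta_i=e_i,\qquad \xi_{c,j}=n^{1/2}x_{c,j},\qquad \eta_{c,j}=y_{c,j}.
\]
Let $\Omega$ be the disjoint union of all blocks. Denote by $\Omega^0$ the set of all indices of the first kind, and by $\Omega^F$ the set
of indices of the second kind with a given $F$ and arbitrary $n$. Put $m(\omega,\omega')=\la\xi_\omega,\eta_{\omega'}\ra$ if $\omega,\omega'$
are in the same block, and $m(\omega,\omega')=0$ otherwise. Then $m$ takes the values $0,1$ on $\Omega^0\times\Omega^0$,
and $m(\omega,\omega')\in D_F$ if $\omega$ or $\omega'$ is in $\Omega^F$.

For a continuous seminorm $q$ on $B$, define a weight $w_q$ to be $1+q(1)$ on $\Omega^0$ and $1+\sup q(D_F)$ on $\Omega^F$. Thus
$q(m(\omega,\omega'))\le w_q(\omega)w_q(\omega')$. If $\sC$ is $\Ban$ or $\Fr$, let $E=\bigcap_q\ell_1(\Omega,w_q)$, where $q$ is the norm of $B$
or runs over an increasing defining sequence of seminorms. If $\sC=\CBDF$, take a fundamental sequence of bounded sets in $B$, and let $\Omega_k$ be the
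union of those $\Omega^F$ for which the $k$th of these sets is the first one to contain $D_F$. Each $w_q$ is bounded on each $\Omega_k$, and we let
$E=\ell_1(\Omega^0)\oplus\bigoplus_k\ell_1(\Omega_k)$. In all cases $E\in\sC$, the unit vectors $\delta_\omega$ span a dense subspace of $E$,
the family $(\delta_\omega)$ is bounded on $\Omega^0$ and on each $\Omega^F$, and $m$ extends to a jointly continuous bilinear map $E\times E\to B$.

Let $X_A$ and $W$ be the completed quotients of $B\Ptens E$ and $E\Ptens Z$ by the closed linear spans of the elements
\[
b\otimes\delta_\omega-\sum_i b\,\xi_\omega(i)\otimes\delta_i\qquad\text{and}\qquad
\delta_\omega\otimes z-\sum_i\delta_i\otimes\eta_\omega(i)z,
\]
respectively. Here $b\in B$, $z\in Z$, $\omega\in\Omega$, and $i$ runs over the indices of the first kind in the block of $\omega$.
These spans are a left and a right submodule, and they are annihilated by the pairing $(b\otimes e,e'\otimes z)\mapsto b\,m(e,e')z$.
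So we get a bimodule morphism $\mu\colon X_A\Ptens W\to Z$. Denoting cosets by square brackets, we define, for each block,
\[
\sigma_{F,n}\colon Z\to X_A\Ptens W,\qquad \sigma_{F,n}(z)=\frac1n\sum_{i=1}^n[1\otimes\delta_i]\otimes[\delta_i\otimes z].
\]
This is an equicontinuous family of right module morphisms, and $\mu\sigma_{F,n}=\id_Z$. For $c\in F$, Lemma~\ref{lemma:frames}(i) yields
\begin{align*}
c\,\sigma_{F,n}(z)-\sigma_{F,n}(cz)
&=\frac1{2n}\sum_j\sum_{i,i'}[x_{c,j}(i)\otimes\delta_i]\otimes[\delta_{i'}\otimes y_{c,j}(i')z]\\
&=n^{-1/2}\cdot\frac1{2n}\sum_{j=1}^{2n}[1\otimes\delta_{c,j}]\otimes[\delta_{c,j}\otimes z].
\end{align*}
This tends to $0$ as $n\to\infty$ with $F$ fixed. Now let
\[
(P\psi)(z)=\lim_F\lim_n\psi(\sigma_{F,n}(z))\qquad (\psi\in(X_A\Ptens W)',\ z\in Z),
\]
where the limits are taken along ultrafilters refining the order filters. By equicontinuity, $P$ is a well-defined continuous map to $Z'$.
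By the above, it is a bimodule morphism, and $P\mu'=\id_{Z'}$.
\end{proof}

\begin{theorem}
\label{thm:weak}
Let $\sC\in\{\Ban,\Fr,\CBDF\}$, and let $A\in\alg(\sC)$. Then $\wdg A=\wdb A$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:weak} and \eqref{extdual}, $\cH^n(A,Z')$ is a direct summand of $\Ext^n_A(X_A,W')$ for every $n$.
Hence $\wdb A\le\wdg A$, and it remains to use \eqref{ineq}.
\end{proof}

\begin{corollary}
\label{cor:amen}
For $A\in\alg(\sC)$, TFAE:
\begin{enumerate}[\upshape (i)]
\item $A$ is topologically amenable;
\item all continuous derivations $A\to Z'$, where $Z\in A\bimod A(\sC)$, are inner;
\item all modules in $A\lmod(\sC)$ are topologically flat;
\item $X_A$ is topologically flat.
\end{enumerate}
In particular, a Banach algebra is amenable if and only if all left Banach modules over it are flat.
\end{corollary}
\begin{proof}
In view of Theorem~\ref{thm:PP}, $\mathrm{(i)\Leftrightarrow(ii)}$ is known, $\mathrm{(ii)\Rightarrow(iii)}$ follows from \eqref{extdual},
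and $\mathrm{(iv)\Rightarrow(ii)}$ follows from \eqref{extdual} and Proposition~\ref{prop:weak}. The implication $\mathrm{(iii)\Rightarrow(iv)}$ is trivial.
\end{proof}

\section{Global Dimension and Bidimension}
\label{sect:strong}

For a bimodule which is not dual, limits along ultrafilters are no longer available. We will construct modules for which the
required limits exist automatically.

Fix $A\in\alg(\sC)$ and $Z\in A\bimod A(\sC)$, and let $B=A_+$. Put $\theta=\lambda_0=\max\{|B|,|Z|,|Z'|\}$, $\lambda_{k+1}=2^{\lambda_k}$, and
$\lambda=\sup_k\lambda_k$. Then $2^\lambda=\prod_k2^{\lambda_k}=\lambda^{\aleph_0}$. Let $\Gamma$ be a set of cardinality $\lambda$.
By a {\em matching} we mean a set of ordered pairs $(\alpha,\beta)\in\Gamma^2$ in which no point of $\Gamma$ occurs twice (in particular, $\alpha\ne\beta$).
The points that do occur form its {\em support}.

\begin{lemma}
\label{lemma:ad}
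There are countably infinite matchings $S_\xi$ and elements $c_\xi\in B$ $(\xi<2^\lambda)$ such that:
\begin{enumerate}[\upshape (i)]
\item for $\xi\ne\eta$, the supports of $S_\xi$ and $S_\eta$ have finite intersection;
\item for each matching $S$ of cardinality $\lambda$ and each $c\in B$, there are $2^\lambda$ indices $\xi$ with $S_\xi\subset S$ and $c_\xi=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the pairs $(S,c)$ from (ii) as $(S^\xi,c_\xi)_{\xi<2^\lambda}$, repeating each of them $2^\lambda$ times. We choose $S_\xi\subset S^\xi$ by recursion.
Identify $S^\xi$ with the tree of finite sequences of elements of $\lambda$. Its branches are $2^\lambda$ countably infinite matchings whose supports
have pairwise finite intersections. A countable set has infinite intersection with at most $2^{\aleph_0}$ of these supports, because such intersections
are pairwise distinct. Hence the earlier choices exclude at most $|\xi|\cdot2^{\aleph_0}<2^\lambda$ branches, and we let $S_\xi$ be any other branch.
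\end{proof}

Let $e_\gamma\colon\Gamma\to B$ be the indicator function of $\gamma$. Define $x_\xi\colon\Gamma\to B$ by
\[
x_\xi(\alpha)=1,\quad x_\xi(\beta)=c_\xi\qquad((\alpha,\beta)\in S_\xi),
\]
and by $x_\xi=0$ off the support of $S_\xi$. Let $X_0$ be the left $B$-module of functions algebraically generated by all the $e_\gamma$ and $x_\xi$.

\begin{lemma}
\label{lemma:X}
There is $X\in A\lmod(\sC)$ containing $X_0$ as a dense submodule and such that:
\begin{enumerate}[\upshape (i)]
\item the maps $X_0\to B$, $x\mapsto x(\gamma)$, are equicontinuous;
\item for each $\psi\in X'$ and $c\in B$ we have $\sum_\gamma(|\psi(e_\gamma)|+|\psi(ce_\gamma)|)<\infty$, and
\begin{equation}
\label{additive}
\psi(x_\xi)=\sum_{(\alpha,\beta)\in S_\xi}\bigl(\psi(e_\alpha)+\psi(ce_\beta)\bigr)
\end{equation}
for all but countably many $\xi$ with $c_\xi=c$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sC$ is $\Ban$ or $\Fr$, let $X$ be the closure of $X_0$ in the space $\ell_\infty(\Gamma,B)$ of bounded functions.
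If $\sC=\CBDF$, take a fundamental sequence of closed absolutely convex bounded subsets of $B$. They are the unit balls of Banach spaces $B_k\subset B$.
Let $E_k$ be the closure of $X_0\cap\ell_\infty(\Gamma,B_k)$ in $\ell_\infty(\Gamma,B_k)$, and consider the morphism
\[
B\Ptens\bigoplus_kE_k\to\ell_\infty(\Gamma,B),\qquad b\otimes(x_k)\mapsto\sum_k bx_k.
\]
Its range, with the quotient topology, contains $X_0$ as a dense submodule (each $x\in X_0$ takes only finitely many values).
Let $X$ be the completion of the range.

In all cases (i) holds, and the set $\{x\in X_0 : x(\Gamma)\subset\aco\{1,c\}\}$ is bounded in $X$. Let $M$ be the supremum of $|\psi|$ on this set.
Then $\sum|\psi(x)|\le M$ for any family of its members with disjoint supports, which gives the first part of (ii).
Let $r_\xi$ be the difference of the two sides of \eqref{additive}. It is the limit of the values of $\psi$ on the functions obtained from $x_\xi$ by deleting
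larger and larger finite sets of pairs. For finitely many $\xi$, these functions eventually have disjoint supports by Lemma~\ref{lemma:ad}(i).
Hence $\sum_{c_\xi=c}|r_\xi|\le M$.
\end{proof}

Put $Y=Z\Ptens_AX\in A\lmod(\sC)$. The formula $\ev_\gamma(z\otimes x)=z\,x(\gamma)$ defines an equicontinuous family of left module morphisms $Y\to Z$.
For each $y\in Y$ and each $\xi$,
\begin{equation}
\label{asympt}
\ev_\beta(y)-\ev_\alpha(y)c_\xi\to0\qquad\text{as $(\alpha,\beta)$ runs through $S_\xi$}.
\end{equation}
Indeed, for $y=z\otimes e_\gamma$ and $y=z\otimes x_\eta$ this sequence is eventually zero, and such elements span a dense subspace of $Y$.

Let $\mathscr F$ be the filter of subsets of $\Gamma$ whose complements have cardinality less than $\lambda$.

\begin{lemma}
\label{lemma:limit}
Let $T\in L(X,Y)$, and let $d_\gamma(c)=\ev_\gamma T(ce_\gamma)$ for $c\in B$. Then the limit $P(T)=\lim_{\mathscr F}d_\gamma(1)$ exists in $Z$, and
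$\lim_{\mathscr F}d_\gamma(c)=P(T)c$ for all $c\in B$.
\end{lemma}
\begin{proof}
Fix $c\in B$ and a continuous seminorm $q$ on $Z$. Call a pair $(\alpha,\beta)$ of distinct points {\em bad} if
$q(d_\beta(c)-d_\alpha(1)c)>1$. We claim that some set in $\mathscr F$ contains no bad pairs.

Suppose not. Then a maximal matching $S$ consisting of bad pairs has cardinality $\lambda$. Applying Lemma~\ref{lemma:X}(ii) to the functionals
$f\circ\ev_\gamma\circ T$, $f\in Z'$, we see that each of the sets
\[
N(\gamma)=\{\gamma'\in\Gamma : \ev_\gamma T(e_{\gamma'})\ne0\ \text{ or }\ \ev_\gamma T(ce_{\gamma'})\ne0\}
\]
has cardinality at most $\theta$. By Theorem~\ref{thm:Hajnal}, there is $S'\subset S$ of cardinality $\lambda$ such that $\gamma'\notin N(\gamma)$
whenever $\gamma$ and $\gamma'$ belong to different pairs of $S'$. Since $|Z|<\lambda$, there are $\lambda$ disjoint two-element subsets
$\{(\alpha,\beta),(\alpha',\beta')\}$ of $S'$ with $d_\beta(c)=d_{\beta'}(c)$. The corresponding pairs $(\alpha,\beta')$ are bad. They form a matching $S''$
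of cardinality $\lambda$, and now $\gamma'\notin N(\gamma)$ for {\em all} distinct $\gamma,\gamma'$ in the support of $S''$.

There are at most $\lambda$ functionals of the form $\psi=f\circ\ev_\gamma\circ T$ $(f\in Z',\ \gamma\in\Gamma)$.
By Lemmas~\ref{lemma:ad}(ii) and~\ref{lemma:X}(ii), we can find $\xi$ such that $S_\xi\subset S''$, $c_\xi=c$, and \eqref{additive} holds for all of them.
It follows that
\[
\ev_\alpha T(x_\xi)=d_\alpha(1),\qquad \ev_\beta T(x_\xi)=d_\beta(c)\qquad((\alpha,\beta)\in S_\xi).
\]
All pairs in $S_\xi$ are bad, so this contradicts \eqref{asympt} for $y=T(x_\xi)$. The claim is proved.

Since $q$ is arbitrary, the claim for $c=1$ shows that $d_\gamma(1)$ is Cauchy along $\mathscr F$, and hence converges.
The claim for a general $c$ then gives the second assertion.
\end{proof}

\begin{theorem}
\label{thm:strong}
Let $\sC\in\{\Ban,\Fr,\CBDF\}$, and let $A\in\alg(\sC)$. For each $Z\in A\bimod A(\sC)$ there are $X,Y\in A\lmod(\sC)$ such that the bimodule $Z$ is a retract of
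$L(X,Y)$, and $\cH^n(A,Z)$ is a direct summand of $\Ext^n_A(X,Y)$ for all $n$. As a consequence,
\[
\dg A=\db A.
\]
\end{theorem}
\begin{proof}
Let $X$, $Y$, $P$ be as above, and define a bimodule morphism $\iota\colon Z\to L(X,Y)$ by $\iota(z)x=z\otimes x$. Clearly, $P\iota=\id_Z$ and
$P(a\cdot T)=aP(T)$. By Lemma~\ref{lemma:limit}, $P(T\cdot a)=P(T)a$. The map $(z,x)\mapsto z\otimes x$ is jointly continuous, the set $\{e_\gamma\}$ is
bounded in $X$, and the family $(\ev_\gamma)$ is equicontinuous. Therefore $\iota$ and $P$ are continuous and preserve the joint continuity of cochains.
Thus the complex computing $\cH^n(A,Z)$ is a retract of the complex computing $\Ext^n_A(X,Y)$. Together with \eqref{ineq}, this gives the result.
\end{proof}

Since $\db A=\db A^{\op}$, and since $\db A=0$ means that $A$ is contractible, we obtain the following.

\begin{corollary}
The left and the right global dimensions of $A\in\alg(\sC)$ coincide. The algebra $A$ is contractible if and only if all modules in $A\lmod(\sC)$ are projective.
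\end{corollary}

\section{Global Dimension of Commutative Banach Algebras}
\label{sect:comm}

From now on $\sC=\Ban$. As in Helemskii's proof of the global dimension theorem (see \cite{H_gdt,Pott}), the obstruction below comes from the projective tensor square
of a maximal ideal and from triangular matrices. Since there may be only one character, we work with topological divisors of zero instead of characters.

\begin{lemma}
\label{lemma:comm}
Let $A$ be a commutative Banach algebra with $\db A\le1$, and let $\chi$ belong to the Shilov boundary of $A_+$. Then the ideal $R=\ker\chi$ is zero or has an identity.
\end{lemma}
\begin{proof}
Suppose the contrary. We first find a net $(x_\alpha)$ in $R$ such that
\begin{equation}
\label{tdz}
\|x_\alpha\|=1,\qquad x_\alpha r\to0\quad(r\in R).
\end{equation}
Take $(z_\alpha)$ from Theorem~\ref{thm:Zel}. We may assume that $\chi(z_\alpha)$ converges. If the limit is $0$, we normalize $z_\alpha-\chi(z_\alpha)1$.
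Otherwise a tail of $1-z_\alpha/\chi(z_\alpha)$ is a bounded approximate identity of $R$. It is not a Cauchy net, because $R$ has no identity. So there are
differences of its arbitrarily late terms with norms bounded away from $0$, and we normalize them. Choose $f_\alpha\in R'$ with $\|f_\alpha\|=f_\alpha(x_\alpha)=1$.

Consider the bimodule $R\Ptens R$ with $a(u\otimes v)b=au\otimes vb$. By \eqref{tdz}, $x_\alpha w\to0$ and $wx_\alpha\to0$ for all $w\in R\Ptens R$.
The map $(a,b)\mapsto(a-\chi(a)1)\otimes(b-\chi(b)1)$ is a normalized $2$-cocycle on $A_+$. Since $\cH^2(A,R\Ptens R)=0$, there is a bounded linear map
$\varphi\colon R\to R\Ptens R$ such that
\begin{equation}
\label{cobound}
a\otimes b=a\varphi(b)-\varphi(ab)+\varphi(a)b\qquad(a,b\in R).
\end{equation}
Put $a=x_\alpha$ and apply $f_\alpha\otimes\id$. We see that $e_\alpha=(f_\alpha\otimes\id)\varphi(x_\alpha)$ is a bounded approximate identity of $R$.

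Since $\dg A\le1$, the admissible sequence $0\to R\to A_+\to\CC\to0$ shows that $R$ is a projective left module. So there is a left module morphism
$\rho\colon R\to A_+\Ptens R$ with $\pi\rho=\id$. It takes values in $R\Ptens R$, because $R^2$ is dense in $R$. Let $C=\sup_\alpha\|\rho(e_\alpha)\|$.

Define bounded operators on $R\Ptens R$ by $\Psi(u\otimes v)=\varphi(u)v$ and $\Phi=\Psi-\id$. For $x,y\in R$ and $w\in R\Ptens R$ we have
\[
x\Phi(w)=x\otimes\pi(w)-\varphi(x)\pi(w)+\Phi(xw),\qquad \Phi(w)y=\Psi(yw)-w\bullet\varphi(y),
\]
where $\bullet$ is the product of the commutative algebra $R\Ptens R$. Indeed, for $w=u\otimes v$ this follows from \eqref{cobound} applied to $(x,u)$ and to $(u,y)$.
Let $w=\rho(e_\alpha)$. The first formula shows that $Q(x,y)=\lim_\alpha x\,\Phi(\rho(e_\alpha))\,y$ exists, and the two formulas give
\[
Q(x,y)=x\otimes y+\bigl(\Phi(\rho(x))-\varphi(x)\bigr)y,\qquad
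\|Q(x,y)\|\le\|x\Psi(\rho(y))\|+C\|x\varphi(y)\|.
\]
Hence we can recursively select terms $x_1,x_2,\dots$ of the net $(x_\alpha)$ so that
\[
\|Q(x_m,x_k)-x_m\otimes x_k\|\le1/k,\qquad\|Q(x_k,x_m)\|\le1/k\qquad(m<k).
\]
Let $f_1,f_2,\dots$ be the corresponding functionals, and let $t_{mk}=(f_m\otimes f_k)Q(x_m,x_k)$. Then
\begin{equation}
\label{double}
\lim_kt_{mk}=1\quad\text{for each }m,\qquad \lim_mt_{mk}=0\quad\text{for each }k.
\end{equation}
On the other hand, we can write $\Phi(\rho(e_\alpha))=\sum_iu_i^\alpha\otimes v_i^\alpha$, where $\sum_i\|u^\alpha_i\|^2$ and $\sum_i\|v^\alpha_i\|^2$ are bounded in $\alpha$.
Then $t_{mk}=\lim_\alpha\sum_if_m(x_mu^\alpha_i)f_k(v^\alpha_ix_k)$. Therefore $t_{mk}=(\xi_m\,|\,\eta_k)$ for two bounded sequences in a Hilbert space, namely, in an
ultrapower of $\ell_2$. Along weakly convergent subsequences of $(\xi_m)$ and $(\eta_k)$, the two iterated limits of $t_{mk}$ are equal. This contradicts \eqref{double}.
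\end{proof}

\begin{theorem}
\label{thm:comm}
For a commutative Banach algebra $A$, TFAE:
\begin{enumerate}[\upshape (i)]
\item $\dg A\le1$;
\item $\db A\le1$;
\item $A\cong\CC^n$ for some $n\in\Z_+$.
\end{enumerate}
In particular, no commutative Banach algebra has global dimension $1$.
\end{theorem}
\begin{proof}
$\mathrm{(i)\Rightarrow(ii)}$: apply Theorem~\ref{thm:strong}.

$\mathrm{(ii)\Rightarrow(iii)}$. By Lemma~\ref{lemma:comm}, for each $\chi$ in the Shilov boundary of $A_+$ there is an idempotent $p_\chi$ with $\chi(p_\chi)=1$ and
$A_+p_\chi=\CC p_\chi$. Hence the Shilov boundary is discrete, and so it is finite. The idempotent $1-\sum_\chi p_\chi$ vanishes on it, and is therefore zero.
Thus $A_+=\bigoplus_\chi\CC p_\chi$, which implies (iii).

$\mathrm{(iii)\Rightarrow(i)}$ and the last assertion hold because $\dg\CC^n=0$.
\end{proof}

\section{An Example}
\label{sect:example}

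We now construct a simple Banach algebra of global dimension $1$. It is a completion of the algebraic Cuntz algebra with infinitely many generators.
Lemma~\ref{lemma:frames} will provide an approximate diagonal $(N_k)$. The norm will be chosen so that the differences $N_{m-1}-N_m$ approximately factor
as $U_mV_m$, where all the sums $\sum\pm U_m$ and $\sum\pm V_m$ are uniformly bounded. This makes the kernel of the product map projective.

We use an alphabet divided into levels $k=1,2,\dots$. The letters of level $k$ are the elements of a set $I_k$ of finite cardinality $n_k$, and two more letters
$a_{k-1}$, $b_{k-1}$. Let $\cO$ be the unital algebra generated by $s_l,t_l$, where $l$ is a letter, with the relations
\[
s_lt_{l'}=\delta_{ll'}1.
\]
For a word $\mu=l_1\dots l_p$, put $t_\mu=t_{l_1}\cdots t_{l_p}$ and $s_\mu=s_{l_p}\cdots s_{l_1}$. The {\em monomials} $t_\mu s_\nu$ form a basis of $\cO$.
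Let $\cO_k$ be the subalgebra spanned by the monomials in letters of level at most $k$, so that $\cO_0=\CC1$. Let $E_k\colon\cO\to\cO_k$ be the projection which kills
all other monomials. Let $K_k$ be the absolutely convex hull of the monomials of $\cO_k$, and let $K=\bigcup_kK_k$.

Let $F_k$ consist of $1$ and of all $s_l,t_l$ with $l$ of level less than $k$. We choose the numbers $n_k$ recursively, so that $n_k\ge144\cdot4^k|F_k|$ and $2n_k$ divides $n_{k+1}$.
Apply Lemma~\ref{lemma:frames} to $\cO_{k-1}$, $F_k$ and $n_k$, indexing the coordinates by $I_k$. For $x\in(\cO_{k-1})^{I_k}$ put
\[
s(x)=\sum_{i\in I_k}x(i)s_i,\qquad t(x)=\sum_{i\in I_k}t_ix(i),
\]
so that $s(x)t(y)=\la x,y\ra$. For $i\in I_k$, let $\hat s_i=s(\bar f_i)$ and $\hat t_i=t(f_i)$.
The {\em basic annihilators} and the {\em basic creators} of level $k$ are, respectively,
\[
s_l,\quad \hat s_i,\quad 2^ks(x_{c,j})\qquad\text{and}\qquad t_l,\quad \hat t_i,\quad t(y_{c,j}),
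\]
where $l$ has level $k$, $i\in I_k$, $c\in F_k$, and $1\le j\le2n_k$. Let $u$ be a basic annihilator of level $k$, and let $v$ be a basic creator of level $k'$.
By Lemma~\ref{lemma:frames}(ii) and by the choice of $n_k$,
\begin{equation}
\label{basic}
uv=0\quad\text{if }k\ne k',\qquad uv\in K_{k-1}\quad\text{if }k=k'.
\end{equation}

For each $k$, fix a map $I_{k+1}\to I_k\times\{\pm1\}$, $i\mapsto(i^-,\ve(i))$, all of whose fibres have the same size. A {\em branch} is a sequence $i_k\in I_k$ with
$i_{k+1}^-=i_k$. Given a branch, let
\[
\sigma_m=\hat s_{i_{m-1}}-\ve(i_{m+1})s_{i_m},\qquad\tau_m=\hat t_{i_{m-1}}+\ve(i_{m+1})t_{i_m}\qquad(m\ge3).
\]
If $(\tau'_m)$ comes from a second branch $(i'_k)$, then all the products $\sigma_m\tau'_{m'}$ are scalars, and
\begin{equation}
\label{branches}
\sum_{m,m'}|\sigma_m\tau'_{m'}|\le4.
\end{equation}
Indeed, the terms with $m\ne m'$ contribute at most $2\sum_kn_k^{-1/2}\le1$. Further,
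\[
\sigma_m\tau'_m=\delta_{i_{m-1}i'_{m-1}}-\ve(i_{m+1})\ve(i'_{m+1})\delta_{i_mi'_m}.
\]
This vanishes unless the first level at which the branches differ is $m+1$ or $m$. In these two cases its modulus is at most $2$ and $1$, respectively.

A {\em string} is a finite sum $\sum_{m\ge3}\lambda_mu_mv_m$, where $|\lambda_m|\le1$, and where the pairs $(u_m,v_m)$ follow one of the six patterns
\[
\begin{array}{lll}
\text{annihilators:}&(s_{j_m},s_{a_m}),&(s_{j_m},\sigma_m);\\
\text{mixed:}&(t_{a_m},\sigma_m),&(\tau_m,s_{b_m});\\
\text{creators:}&(t_{b_m},t_{j_m}),&(\tau_m,t_{j_m}).
\end{array}
\]
The pattern and the branch are the same for all $m$, while $j_m\in I_{m-2}$ are arbitrary.
Let $r_k=(1+2^{-k})/6$. For $k\ge1$ and a string $\Sigma$, we call $r_kE_k(\Sigma)$ a {\em composite} annihilator, mixed element, or creator of level $k$, according to the pattern.
Note that $E_k(\Sigma)$ is again a string if the pattern involves $a_m$ or $b_m$. For the other two patterns, it is a string plus at most one term in which
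$\sigma_{k+1}$ or $\tau_{k+1}$ is replaced by its first summand.

\begin{definition}
The basic and the composite elements are called {\em generators}. A {\em normal word} is a product of creators, followed by at most one mixed generator,
followed by a product of annihilators (empty products are allowed). Let $\cW$ be the set of normal words, and let $\cW_k$ be the set of normal words in generators
of level at most $k$. We denote by $\|\cdot\|$ the Minkowski functional of $\aco\cW$ on $\cO$.
\end{definition}

All monomials are normal words, so $\|\cdot\|$ is a finite seminorm. For each string $\Sigma$, the element $r_k\Sigma$ is a generator when $k$ is large, whence $\|\Sigma\|\le6$.

\begin{lemma}
\label{lemma:submult}
The seminorm $\|\cdot\|$ is submultiplicative.
\end{lemma}
\begin{proof}
It suffices to show that the left multiplication by each generator $g$ is contractive, i.e., that $\|gw\|\le1$ for $w\in\cW$. If $g$ is a creator, or if $w$ is a product of annihilators,
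then $gw\in\cW$. So we assume that $g$ is not a creator, and that $w=hw'$, where the first factor $h$ is a creator or is mixed.

Suppose that $g$ is basic of level $k$. By induction on $k$, the elements of $K_{k-1}$ act contractively. If $h$ is basic, we are done by \eqref{basic}.
If $h$ is composite, we expand it into terms $\lambda vv'$, where $|\lambda|\le1/3$, $v$ is a basic creator, and $v'$ is basic. In at most two terms $v$ has level $k$.
Each $v'w'$ is a normal word, since $v'$ can be an annihilator only when $h$ is mixed. By \eqref{basic}, $\|gw\|\le2/3$.
Thus all basic generators, and hence all elements of $K$, act contractively.

Now let $g$ be composite. It expands into terms $\lambda u'u$, where $|\lambda|\le1/3$, $u'$ is basic, and $u$ is a basic annihilator which has any given level in at most two terms.
If $h$ is basic, then $\|gw\|\le2/3$ by \eqref{basic} and by the previous step. Let $h$ be composite, so that $g$ and $h$ are truncated strings multiplied by some $r,r'\le1/3$.
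The product $gh$ vanishes unless the adjacent members of their patterns are as in one of the following cases.

If they are $s_{a_m}$ and $t_{a_m}$, then $gh=rr'\Sigma$ for a string $\Sigma$ of pattern $(s_{j_m},\sigma_m)$, and $w'$ is a product of annihilators.
If they are $s_{b_m}$ and $t_{b_m}$, then $gh=rr'\Sigma$ for a string of pattern $(\tau_m,t_{j_m})$. In both cases $r_k\Sigma w'\in\cW$ for large $k$, and so $\|gw\|\le6rr'\le1$.

Finally, let them be $\sigma_m$ and $\tau'_m$. Then $gh/rr'$ is a linear combination of monomials. By \eqref{branches}, the moduli of the coefficients add up to at most $4+2+2+1=9$,
where the last three summands account for the possible incomplete terms of $g$ and $h$. Hence $gh\in K$.
\end{proof}

Fix $k\ge1$. The {\em degree} of a monomial of $\cO_k$ is the number of its letters of level $k$. Let $\Pi_d$ be the projection of $\cO_k$ onto the span of the monomials of degree $d$, and let
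$\Lambda_z=\sum_dz^d\Pi_d$ for $z\in\CC$. Put $\vartheta=r_k/r_{k-1}<1$ and
\[
G=\{z\in\CC : |z|+\vartheta|1-z|<1\}.
\]
This is a convex open set containing $[0,1)$.

\begin{lemma}
\label{lemma:gauge}
The maps $\Lambda_z$ $(z\in G)$ and $E_k$ $(k\ge0)$ are contractive. We have $\|1\|=1$, and the coefficient functionals of the monomial basis are bounded.
In particular, $\|\cdot\|$ is a norm.
\end{lemma}
\begin{proof}
The two letters of any monomial occurring in a string have different levels. Hence each generator of level $k$ has the form $g=g^0+g^1$, where $g^i$ has degree $i$.
Moreover, $g^0$ is either zero or $\vartheta$ times a generator of level $k-1$ of the same type. When a word from $\cW_k$ is expanded into products of the $s_l$ and $t_l$,
no $s_l$ of level $k$ stands to the left of a $t_{l'}$ of level $k$. So letters of level $k$ never cancel, and $\Lambda_z$ acts on the word by replacing each factor $g$ of level $k$ with
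\begin{equation}
\label{factorwise}
g^0+zg^1=zg+(1-z)g^0.
\end{equation}
Therefore $\Lambda_z(\cW_k)\subset\aco\cW_k$ for $z\in G$, and $E_{k-1}(\cW_k)=\Lambda_0(\cW_k)\subset\aco\cW_{k-1}$. By iteration, $E_k(\cW)\subset\aco\cW_k$ for all $k\ge0$.
Thus $E_k$ is contractive, and the restriction of $\|\cdot\|$ to $\cO_k$ is the Minkowski functional of $\aco\cW_k$. It follows that $\Lambda_z$ is contractive, and that $\|1\|=1$, since $\cW_0=\{1\}$.

Regard $E_0$ as a functional. The number $E_0(s_\mu at_\nu)$ is the sum of the coefficients of $a$ at those $t_{\mu'}s_{\nu'}$ for which $\mu=\mu'\kappa$ and $\nu=\nu'\kappa$ with some word $\kappa$.
By induction on the length, each coefficient functional is a linear combination of the bounded functionals $a\mapsto E_0(s_\mu at_\nu)$.
\end{proof}

Let $A$ be the completion of $\cO$, and let $A_k$ be the closure of $\cO_k$ in $A$.

\begin{lemma}
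\label{lemma:AP}
The algebra $A$ has the approximation property and is simple.
\end{lemma}
\begin{proof}
We prove by induction that $A_k$ has the approximation property and that the coefficient functionals separate its points. This is clear for $k=0$. Assume it for $k-1$.
Then the projective tensor powers of $A_{k-1}$ have the approximation property and map injectively into the injective tensor powers (see \cite[Chapter 4]{Ryan}).
So their points are separated by tensor products of coefficient functionals.

Fix $d\ge0$. By cutting a monomial of degree $d$ at its letters of level $k$, we write it as $u_0w_1u_1\cdots w_du_d$. Here $u_i\in\cO_{k-1}$, and, for some $e$,
the factors $w_1,\dots,w_e$ have the form $t_l$, while $w_{e+1},\dots,w_d$ have the form $s_l$. Let $H$ be the finite direct sum of copies of $A_{k-1}^{\Ptens(d+1)}$ indexed by such sequences $(w_1,\dots,w_d)$.
Put $p=1-\sum t_ls_l$, the sum being taken over the letters of level less than $k$, and define a linear map $\Theta\colon\Pi_d(\cO_k)\to H$ by
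\begin{equation}
\label{Theta}
\Theta(u_0w_1u_1\cdots w_du_d)=u_0p\otimes\dots\otimes u_{e-1}p\otimes u_e\otimes pu_{e+1}\otimes\dots\otimes pu_d,
\end{equation}
where the right-hand side lies in the copy indexed by $(w_1,\dots,w_d)$. Formula \eqref{Theta} holds for arbitrary $u_i\in\cO_{k-1}$. Indeed, both sides vanish if a monomial $u_i$ with $i<e$
ends with some $s_l$, or if a monomial $u_i$ with $i>e$ begins with some $t_l$. Since $pt_l=t_l$ and $s_lp=s_l$ for $l$ of level $k$, the bounded map $H\to A_k$,
$u_0\otimes\dots\otimes u_d\mapsto u_0w_1\cdots w_du_d$, is a left inverse of $\Theta$.

We claim that $\Theta\Pi_d$ is bounded. The generators of level $k$ have uniformly bounded coefficients and involve only finitely many monomials. So there is $C$ such that each $g^1$ is a sum of terms $uwu'$,
where $w$ is some $t_l$ or $s_l$ of level $k$, $u,u'\in\cO_{k-1}$, and $\sum\|u\|\|u'\|\le C$. Take a word from $\cW_k$ with $N$ factors of level $k$. By \eqref{factorwise}, its part of degree $d$ is a sum of $\binom Nd$ products,
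in which $d$ of these factors are replaced with $g^1$ and the others with $g^0$. Since $\|g^0\|\le\vartheta$, formula \eqref{Theta} shows that the image of the word under $\Theta\Pi_d$ has norm at most
\[
\binom Nd\vartheta^{N-d}(C\|p\|)^d.
\]
This is bounded in $N$, which proves the claim. Thus $\Pi_d$ extends to an operator on $A_k$ that factors through $H$.

The function $z\mapsto\Lambda_z\in L(A_k,A_k)$ is bounded on $G$ and is polynomial on each element of $\cO_k$. Hence it is holomorphic, and its Taylor coefficients at $0$ are the $\Pi_d$.
By the identity theorem, each $\Lambda_z$, $z\in G$, belongs to the norm closed span of the $\Pi_d$. Also, $\Lambda_r\to\id$ uniformly on compact sets as $r\nearrow1$.
So the identity of $A_k$ is approximated on compact sets by linear combinations of the $\Pi_d$. Since each $H$ has the approximation property, so does $A_k$.

Suppose that all the coefficients of $a\in A_k$ vanish. The composition of $\Theta\Pi_d$ with a tensor product of coefficient functionals is nonzero on only finitely many monomials, so it vanishes at $a$.
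Hence $\Theta\Pi_da=0$ and $\Pi_da=0$ for all $d$, which gives $a=0$. This completes the induction. Since the contractions $E_k\colon A\to A_k$ converge pointwise to the identity, both properties pass to $A$.

Let now $\mathfrak a$ be a nonzero two-sided ideal of $A$. By the above and by the proof of Lemma~\ref{lemma:gauge}, there is $a\in\mathfrak a$ with $E_0(a)=1$.
We have $s_lbt_l=E_0(b)1$ whenever $b\in\cO_k$ and $l$ has level greater than $k$. Hence $s_lat_l\to1$ as the level of $l$ tends to infinity. Thus $\mathfrak a$ contains an invertible element, and $\mathfrak a=A$.
\end{proof}

\begin{theorem}
\label{thm:example}
The algebra $A$ is a separable, simple, unital, amenable Banach algebra with the approximation property, and
\[
\dg A=\db A=1.
\]
In particular, there exists a semisimple Banach algebra of global dimension $1$.
\end{theorem}
\begin{proof}
We work in the Banach algebra $\cA=A\Ptens A^{\op}$, where $(a\otimes b)(a'\otimes b')=aa'\otimes b'b$. The kernel $J$ of $\pi\colon\cA\to A$ is the closed left ideal generated by the elements
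$\partial c=c\otimes1-1\otimes c$, where $c$ is some $s_l$ or $t_l$. Let
\[
N_k=\frac1{n_k}\sum_{i\in I_k}s_i\otimes t_i=\frac1{n_k}\sum_{i\in I_k}\hat s_i\otimes\hat t_i.
\]
Then $\|N_k\|\le1$ and $\pi(N_k)=1$. By Lemma~\ref{lemma:frames}(i),
\begin{equation}
\label{diag}
\|(\partial c)N_k\|=\Bigl\|\frac1{2n_k}\sum_js(x_{c,j})\otimes t(y_{c,j})\Bigr\|\le2^{-k}\qquad(c\in F_k).
\end{equation}
Hence $\omega N_k\to0$ for all $\omega\in J$. Thus $(N_k)$ is a bounded approximate diagonal, and $A$ is amenable.
Since $N_k-1$ is the average of the elements $(1\otimes t_i)\,\partial s_i$, $i\in I_k$, we also get
\begin{equation}
\label{nested}
\|(N_k-1)N_m\|\le2^{-m}\qquad(k<m).
\end{equation}

For $m\ge3$, put
\[
U_m=N_{m-2}(s_{a_m}\otimes t_{b_m})\in\cA,\qquad V_m=(t_{a_m}\otimes s_{b_m})(N_{m-1}-N_m)\in J.
\]
Then $U_mV_m=N_{m-2}(N_{m-1}-N_m)$. Fix $M\ge3$; the sums below are over $3\le m\le M$. Choose signs $\lambda_m$, letters $j_m\in I_{m-2}$, and a letter $i_{M+1}\in I_{M+1}$ independently and uniformly at random,
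and take a branch through $i_{M+1}$. For $m\le M$, the letter $i_m$ is uniformly distributed, and $\ve(i_{m+1})$ has mean zero and is independent of $(i_{m-1},i_m)$.
So $\EE(\sigma_m\otimes\tau_m)=N_{m-1}-N_m$. For any fixed signs $\eta_m$ it follows that
\begin{align*}
\sum\eta_mU_m&=\EE\Bigl[\Bigl(\sum\eta_m\lambda_ms_{j_m}s_{a_m}\Bigr)\otimes\Bigl(\sum\lambda_mt_{b_m}t_{j_m}\Bigr)\Bigr],\\
\sum\eta_mV_m&=\EE\Bigl[\Bigl(\sum\eta_m\lambda_mt_{a_m}\sigma_m\Bigr)\otimes\Bigl(\sum\lambda_m\tau_ms_{b_m}\Bigr)\Bigr].
\end{align*}
The four sums on the right are strings, so both left-hand sides have norm at most $36$. Averaging their tensor product over the signs $\eta_m$, we see that
$\|\sum U_m\otimes V_m\|\le36^2$ in $\cA\Ptens J$. Hence the maps
\[
\rho_M\colon J\to\cA\Ptens J,\qquad\rho_M(\omega)=\omega\otimes(1-N_2)+\sum_{m=3}^M\omega U_m\otimes V_m,
\]
are uniformly bounded morphisms into a free left $\cA$-module. By \eqref{diag}, they converge on each generator $\partial c$ of $J$. So they converge pointwise to a morphism $\rho$.
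Let $\mu\colon\cA\Ptens J\to J$ be the multiplication. Since $\omega N_M\to0$, we obtain
\[
\mu\rho(\omega)=\omega+\omega\sum_{m\ge3}(N_{m-2}-1)(N_{m-1}-N_m).
\]
By \eqref{nested}, $\|\mu\rho-\id\|\le3/4$, so $\mu\rho$ is invertible. Thus $J$ is a retract of a free module, and $0\to J\to\cA\to A\to0$ is a projective bimodule resolution of $A$.
As $A$ is unital, this means that $\db A\le1$.

Suppose that $\db A=0$. Then $J$ has a right identity $e$. Given $k$, take a letter $l$ of level greater than $k$. We have $\pi(\id\otimes E_k)((\partial t_l)N_k)=t_l$, and $\|t_l\|=1$ because $s_lt_l=1$. Therefore
\[
1\le\|(\partial t_l)N_k\|=\|(\partial t_l)eN_k\|\le2\|eN_k\|,
\]
which is impossible for large $k$. So $\db A=1$, and $\dg A=1$ by Theorem~\ref{thm:strong}. The algebra $A$ is clearly separable and unital, and the remaining assertions are contained in Lemma~\ref{lemma:AP}.
\end{proof}

The modules of Section~\ref{sect:strong} have very large density. We do not know whether the bidimension of a separable Banach algebra is always detected by separable left modules.

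\end{document}
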